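\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf A short proof of the Ai--Lei--Ning--Shi theorems\\ on cycles, paths and matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
A parameter of connected graphs is feasible if no Kelmans operation decreases it and every new edge increases it. Put $W_{n,k,s}=K_s\vee(K_{k-2s}\cup(n-k+s)K_1)$. Ai, Lei, Ning and Shi proved that an $n$-vertex graph maximizing a feasible parameter has the form\\
(i) $W_{n,k,s}$, among $2$-connected graphs of circumference less than $k$, for $n\ge k\ge5$;\\
(ii) $W_{n,k-1,s}$, among connected graphs with no $k$-vertex path, for $n\ge k\ge4$;\\
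(iii) $W_{n,2k+1,s}$, among connected graphs with no $k+1$ disjoint edges, for $n\ge 2k+2$.

We give one short proof of all three results, quoting only Menger's theorem. The idea is to add all missing edges before moving any. After that, a single kind of move leads to the extremal graph and never increases the circumference, so uniqueness can be read off from the last move. Paths and matchings reduce to cycles in a few lines.
\end{minipage}
\end{center}

\section{Introduction}\label{S1}
The purpose of this paper is to derive the three main theorems of Ai, Lei, Ning and Shi \cite{ALNS}, including their description of all extremal graphs, from one elementary argument. These theorems treat the number of edges, degree powers, the spectral radius and the signless Laplacian spectral radius at the same time. We first recall the classical results behind them and the proofs available so far.

\subsection{Tur\'an-type theorems on cycles, paths and matchings}
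Erd\H{o}s and Gallai \cite{EG} bounded the size of a graph with no long cycle, no long path, or no large matching. Under a connectivity assumption, all three problems lead to the same graphs. For $s\ge1$ and $2s<k\le n$, take disjoint sets $X,Y,Z$ with
\[
|X|=s,\qquad |Y|=k-2s\ge1,\qquad |Z|=n-k+s\ge s .
\]
The graph $W_{n,k,s}$ consists of a clique on $X\cup Y$ and all edges between $X$ and $Z$.

\begin{thm}[Kopylov \cite{K77}]\label{Thm:Kopylov}
Let $n\ge k\ge5$ and $t=\lfloor (k-1)/2\rfloor$. A $2$-connected graph of order $n$ and circumference less than $k$ has at most $\max\{e(W_{n,k,2}),e(W_{n,k,t})\}$ edges.
\end{thm}

Kopylov also proved the analogue for paths in connected graphs, whose extremal graphs were found by Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS}. Luo \cite{Luo} extended both bounds from edges to cliques.

\subsection{Earlier proofs for feasible parameters}
Ai, Lei, Ning and Shi \cite{ALNS} replaced the number of edges by an arbitrary feasible parameter. Their proof applies Kelmans operations until adjacent vertices have nested closed neighborhoods, and studies the maximal cliques of the resulting graph. It then combines Kopylov's disintegration with a second series of operations on nonadjacent pairs. This scheme is run three times, for cycles, paths and matchings, with seven or eight claims each time.

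Liu, Ning and Wang \cite{LNW} treated non-Hamiltonian graphs of given minimum degree by two procedures. The first makes a set of low-degree vertices independent, and the second gathers their neighbors into a common set. The work closest to ours is by Shen and Zhang \cite{SZ}, who extended all three theorems of \cite{ALNS} to graphs of given minimum degree. As outlined in their introduction, they reverse a vertex-deletion order, run two such rounds of operations, and reach a spanning subgraph of some $W_{n,k,s}$. Our comparison with their method refers to that outline.

\subsection{Terminology and notation}
Graphs are finite and simple. We write $e(G)$, $\delta(G)$ and $c(G)$ for the size, the minimum degree and the length of a longest cycle of $G$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$, and $d_Q(v)$ counts the neighbors of $v$ on a path $Q$. A vertex is \emph{universal} if it is adjacent to all others. The symbols $\cup$ and $\vee$ denote disjoint union and join of graphs, $P_k$ is the path with $k$ vertices, and $M_k$ is the matching with $k$ edges. When the vertices are ordered, an \emph{earlier neighbor} of $v$ is a neighbor that precedes $v$.

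\subsection{Outline}
Section~\ref{S2} states the theorems and explains what is simplified. Section~\ref{S3} records some consequences. All lemmas and main theorems are proved in Section~\ref{S4}, and Section~\ref{S5} contains two remarks.

\section{Our contributions}\label{S2}

\begin{definition}[Kelmans \cite{K81}]
For distinct vertices $u,v$ of $G$, the graph $G[u\to v]$ arises by replacing the edge $wu$ with $wv$ for each $w\in N(u)\setminus N[v]$. This is a \emph{Kelmans operation}. We say that it is \emph{along an edge} if $uv\in E(G)$.
\end{definition}

\begin{definition}[Ai, Lei, Ning and Shi \cite{ALNS}]
A real-valued graph invariant $\cP$ is \emph{feasible} if, for each connected graph $G$,\\
(I) $\cP(G)\le\cP(G[u\to v])$ for all distinct vertices $u,v$;\\
(II) $\cP(G)<\cP(G+uv)$ for all distinct nonadjacent vertices $u,v$.\\
It is \emph{weakly feasible} if the same holds with $\le$ in (II).
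\end{definition}

In \cite{ALNS}, (II) is also imposed on edges leading to a new vertex; we do not need this. The following are the three theorems of \cite{ALNS}. In each of them $\cP$ is a feasible parameter.

\begin{thm}\label{Thm:cycle}
Let $n\ge k\ge5$. If $G$ maximizes $\cP$ among $2$-connected graphs of order $n$ and circumference less than $k$, then $G\cong W_{n,k,s}$ for some $2\le s\le\lfloor (k-1)/2\rfloor$.
\end{thm}

\begin{thm}\label{Thm:path}
Let $n\ge k\ge4$. If $G$ maximizes $\cP$ among connected $P_k$-free graphs of order $n$, then $G\cong W_{n,k-1,s}$ for some $1\le s\le\lfloor k/2\rfloor-1$.
\end{thm}

\begin{thm}\label{Thm:matching}
Let $k\ge1$, and let $G$ maximize $\cP$ among connected $M_{k+1}$-free graphs of order $n$. If $n=2k+1$, then $G\cong K_n$. If $n\ge2k+2$, then $G\cong W_{n,2k+1,s}$ for some $1\le s\le k$.
\end{thm}

We deduce them from a statement in which no parameter appears. Write $G\prec W$ if a copy of $W$ can be reached from $G$ by first adding at least one edge and then performing zero or more Kelmans operations along edges. Such an operation preserves connectedness, because each deleted edge $wu$ is replaced by the path $wvu$. Hence, for connected $G$ and feasible $\cP$,
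\begin{equation}\label{eq:strict}
G\prec W\quad\Longrightarrow\quad \cP(G)<\cP(W).
\end{equation}

\begin{thm}\label{Thm:main}
Let $G$ be a graph of order $n\ge k$.\\
{\rm(i)} If $k\ge5$, $G$ is $2$-connected and $c(G)<k$, then $G\cong W_{n,k,s}$ or $G\prec W_{n,k,s}$ for some $s$ with $\delta(G)\le s\le\lfloor (k-1)/2\rfloor$.\\
{\rm(ii)} If $k\ge4$ and $G$ is connected and $P_k$-free, then $G\cong W_{n,k-1,s}$ or $G\prec W_{n,k-1,s}$ for some $s$ with $\delta(G)\le s\le\lfloor k/2\rfloor-1$.
\end{thm}

The proofs described in Section~\ref{S1} move edges until the graph fits inside $W_{n,k,s}$. We instead begin by enlarging $G$ to a \emph{tower}: a clique followed by vertices with exactly $s$ earlier neighbors each. This gives three savings.
\begin{enumerate}
\item One kind of move replaces the two rounds of operations (Lemma~\ref{Lem:move}). No analysis of maximal cliques is needed.
\item Each move is along an edge, so it cannot increase the circumference, as an operation on a nonadjacent pair can. The whole equality case then comes down to one explicit cycle (Lemma~\ref{Lem:rigid}).
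\item Deleting a universal vertex from a tower leaves a tower. So paths, and with them matchings, need no lemmas of their own.
\end{enumerate}

Several ingredients are borrowed. Lemmas~\ref{Lem:circ} and~\ref{Lem:ends} are known, and we prove them so that no work is hidden. Lemma~\ref{Lem:order} is Kopylov's argument \cite{K77}, condensed by using a single vertex order. Keeping the numbers of earlier neighbors fixed under Kelmans operations is an idea of \cite{LNW}, and it is combined with a deletion order in \cite{SZ}. Inspecting the last operation of a sequence is done in \cite{ALNS} for paths and matchings.

\section{Implications}\label{S3}
Theorem~\ref{Thm:main} also covers weakly feasible parameters and a minimum degree condition. The next result is due to Shen and Zhang \cite{SZ}, and its case $d=2$ to \cite{ALNS}.

\begin{thm}\label{Thm:degree}
Let $n\ge k\ge5$ and $2\le d\le t=\lfloor (k-1)/2\rfloor$. Among $2$-connected graphs $G$ of order $n$ with $c(G)<k$ and $\delta(G)\ge d$, a weakly feasible parameter $\cP$ has maximum $\max_{d\le s\le t}\cP(W_{n,k,s})$. If $\cP$ is feasible, then each maximizer is one of these graphs $W_{n,k,s}$.
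\end{thm}
\begin{proof}
These graphs belong to the class (see Section~\ref{S4.3}). Apply Theorem~\ref{Thm:main}(i) and \eqref{eq:strict}, which holds with $\le$ when $\cP$ is weakly feasible.
\end{proof}

The versions for paths and matchings in connected graphs follow in the same way from Theorem~\ref{Thm:main}(ii). Since $e(W_{n,k,s})=\binom{k-s}{2}+s(n-k+s)$ is convex in $s$, we also recover Theorem~\ref{Thm:Kopylov}.

\section{Proofs of main theorems}\label{S4}

\subsection{Towers and Kelmans operations}

\begin{definition}
Let $s\ge1$ and $2s<k\le n$. A \emph{$(k,s)$-tower} is a graph on $n$ linearly ordered vertices in which the first $k-s$ vertices form a clique and each remaining vertex has exactly $s$ earlier neighbors.
\end{definition}

In a tower $F$, let $Z$ be the set of vertices after the initial clique, and let $z_1$ be the first of them. Let $X$ be the set of earlier neighbors of $z_1$, and let $Y$ be the rest of the clique. Call a vertex of $Z$ \emph{regular} if its set of earlier neighbors is $X$. If all vertices of $Z$ are regular, then $F$ is $W_{n,k,s}$ with parts $X,Y,Z$.

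Otherwise, let $z$ be the first irregular vertex of $Z$, so $z\ne z_1$. As $z$ has exactly $|X|$ earlier neighbors, it has an earlier neighbor $u\notin X$ and a non-neighbor $x\in X$. We call the passage from $F$ to $F[u\to x]$ a \emph{move at $z$}.

\begin{lem}\label{Lem:move}
A move is a Kelmans operation along an edge, and it produces a $(k,s)$-tower with the same sets $X,Y,Z$. Finitely many moves turn any $(k,s)$-tower of order $n$ into $W_{n,k,s}$.
\end{lem}
\begin{proof}
Each vertex before $z$ lies in the clique or is regular, so it belongs to $N[x]$. Thus $ux$ is an edge, and each $w\in N(u)\setminus N[x]$ is $z$ or comes after $z$. Such a vertex $w$ lies in $Z\setminus\{z_1\}$ and follows both $u$ and $x$. Replacing $wu$ with $wx$ therefore preserves the clique, the set $X$, and the number of earlier neighbors of every vertex. The edge $zu$ is replaced, so the number of edges between $X$ and $Z$ grows. Hence the process stops, and then all vertices of $Z$ are regular.
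\end{proof}

\begin{lem}[Gao and Hou \cite{GH}]\label{Lem:circ}
If $uv\in E(G)$, then $c(G[u\to v])\le c(G)$.
\end{lem}
\begin{proof}
Let $C$ be a cycle of $G[u\to v]$. If $v\notin C$, then $C$ is a cycle of $G$. If $v\in C$ and $u\notin C$, then each end of the path $C-v$ is adjacent in $G$ to $u$ or $v$. So this path closes to a cycle of $G$ through $u$, through $v$, or through the edge $uv$.

Finally, let $u,v\in C$. Each of the two arcs of $C$ from $u$ to $v$ is the edge $uv$ or has the form $ua\cdots bv$, where in $G$ the vertex $a$ is adjacent to both of $u,v$ and the vertex $b$ to at least one. Then $ua\cdots bv$ or $va\cdots bu$ is a path of $G$. The two arcs thus give a cycle of $G$ on $V(C)$.
\end{proof}

\begin{lem}\label{Lem:rigid}
If $s\ge2$ and $F$ is a $(k,s)$-tower of order $n$ with $c(F)<k$, then $F\cong W_{n,k,s}$.
\end{lem}
\begin{proof}
Otherwise Lemma~\ref{Lem:move} takes at least one move. Let the last one be a move at $z$, from $F'$ to $F'[u\to x]=W_{n,k,s}$. It changes no edge meeting $X\setminus\{x\}$, so these $s-1$ vertices are already universal in $F'$. Write $Y=\{y_1,\dots,y_q\}$, with $y_1=u$ if $u\in Y$. Then $F'$ contains the path
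\[
z\,y_1\cdots y_q\,x\,z_1\quad\text{if }u\in Y,
\qquad\qquad
z\,u\,x\,y_1\cdots y_q\quad\text{if }u\in Z .
\]
This path consists of $Y$, $x$ and two vertices of $Z$. Take $s-2$ further vertices of $Z$ as one-vertex paths, and join all $s-1$ paths cyclically through the $s-1$ vertices of $X\setminus\{x\}$. The resulting cycle has $|X|+|Y|+s=k$ vertices. But $c(F')\le c(F)<k$ by Lemmas~\ref{Lem:move} and~\ref{Lem:circ}, a contradiction.
\end{proof}

\subsection{Kopylov's argument and related lemmas}
We use the following case of Menger's theorem \cite[Section 3.3]{D}. If $A,B$ are sets of vertices and no set of at most one vertex meets all paths from $A$ to $B$, then there are two vertex-disjoint paths from $A$ to $B$. Here a vertex of $A\cap B$ counts as a path.

The proof of the next lemma follows the classical two-case pattern of Dirac \cite{Di} and Bondy \cite{B}.

\begin{lem}[Kopylov \cite{K77}]\label{Lem:ends}
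Let $G$ be $2$-connected with $c(G)<k$. If $Q=p_1\cdots p_m$ is a path in $G$ with $m\ge k$, then $d_Q(p_1)+d_Q(p_m)<k$.
\end{lem}
\begin{proof}
Put $I=\{i:p_1p_i\in E(G)\}$, $J=\{j:p_mp_j\in E(G)\}$, $a=\max I$ and $b=\min J$. Note that $p_1p_m\notin E(G)$, as $c(G)<m$. It suffices to find a cycle of length at least $|I|+|J|$.

\smallskip\noindent\emph{Case 1: $b<a$.}
Choose $j\in J$ and $i\in I$ with $j<i$ and $i-j$ minimum. No index strictly between them lies in $I\cup J$. The cycle $p_1\cdots p_jp_mp_{m-1}\cdots p_ip_1$ has fewer than $m$ vertices, so $i-j\ge2$. By minimality, $I$ is disjoint from $J^+=\{h+1:h\in J\}$. The cycle contains $p_h$ for all $h\in\{1\}\cup I\cup(J^+\setminus\{j+1\})$, and these are $|I|+|J|$ indices.

\smallskip\noindent\emph{Case 2: $a\le b$.}
Let $L=\{p_1,\dots,p_{a-1}\}$ and $R=\{p_{b+1},\dots,p_m\}$. Each $p_h\in L$ is joined to $p_a$, inside $L\cup\{p_a\}$, by a path with at least $|I|$ edges. Indeed, if $i$ is the least element of $I$ above $h$, then $p_hp_{h-1}\cdots p_1p_i\cdots p_a$ contains $p_1$ and all its neighbors on $Q$. Symmetrically, each vertex of $R$ is joined to $p_b$, inside $R\cup\{p_b\}$, by a path with at least $|J|$ edges.

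Contract $L$ to a vertex $\ell$ and $R$ to a vertex $r$. No vertex $w$ meets all paths from $\{\ell,p_a\}$ to $\{r,p_b\}$: it would have to lie on $p_a\cdots p_b$, and then the connected graph $G-w$ would supply a path from $\ell$ to $r$ avoiding $w$. By Menger's theorem, $G$ has two disjoint paths from $\{p,p_a\}$ to $\{p',p_b\}$, for some $p\in L$ and $p'\in R$, with no other vertex in $L\cup R$. (If $a=b$, one of them is the vertex $p_a$.) Together with the paths from $p$ to $p_a$ and from $p'$ to $p_b$ found above, they form the required cycle.
\end{proof}

\begin{lem}\label{Lem:order}
A $2$-connected graph $G$ of order $n$ with $c(G)<k\le n$ is a spanning subgraph of a $(k,s)$-tower for some $s$ with $\delta(G)\le s<k/2$.
\end{lem}
\begin{proof}
By adding edges, we may assume that $G$ is edge-maximal subject to $c(G)<k$. Then any two nonadjacent vertices are the ends of a path with at least $k$ vertices. Choose $v_n,v_{n-1},\dots,v_1$ in turn so that $v_i$ has minimum degree in $G_i=G-\{v_{i+1},\dots,v_n\}$. In the order $v_1,\dots,v_n$, the vertex $v_i$ has $\delta(G_i)$ earlier neighbors. Let $r$ be the largest index for which $G_r$ is complete; we have $r<n$ because $c(G)<n$. Choose $j>r$ with $s:=\delta(G_j)$ maximum. Then $s\ge\delta(G_n)=\delta(G)$.

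For $h\in\{r,j\}$, take a longest path in $G$ that starts in $G_h$ and ends in $G_j$. It has at least $k$ vertices, since $v_{r+1}$ has a non-neighbor in $G_r$. As it cannot be extended, it contains all neighbors in $G_h$ of its first vertex and all neighbors in $G_j$ of its last vertex. Lemma~\ref{Lem:ends} gives
\[
\delta(G_h)+s<k .
\]
For $h=j$ this says $2s<k$, and for $h=r$ it says $r\le k-s$. So each $v_i$ with $i>k-s$ has at most $s$ earlier neighbors and more than $s$ predecessors. Add edges to give each such vertex exactly $s$ earlier neighbors and to make $\{v_1,\dots,v_{k-s}\}$ a clique.
\end{proof}

\subsection{Proofs}\label{S4.3}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
(i) By Lemma~\ref{Lem:order}, $G$ is a spanning subgraph of a $(k,s)$-tower $F$ with $2\le\delta(G)\le s<k/2$. If $G=F$, then $G\cong W_{n,k,s}$ by Lemma~\ref{Lem:rigid}. Otherwise $G\prec W_{n,k,s}$ by Lemma~\ref{Lem:move}.

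(ii) Add a universal vertex $w$ to $G$. The new graph $G^+$ is $2$-connected and $c(G^+)<k+1$. By Lemma~\ref{Lem:order}, it is a spanning subgraph of a $(k+1,s+1)$-tower $F$ with $1\le\delta(G)\le s\le\lfloor k/2\rfloor-1$. The initial clique of $F$ has $k-s>s+1$ vertices, so no later vertex is universal. Thus $w$ lies in the clique and is an earlier neighbor of every vertex outside it, and $F-w$ is a $(k-1,s)$-tower containing $G$. If $G\ne F-w$, then $G\prec W_{n,k-1,s}$ by Lemma~\ref{Lem:move}. Otherwise $G^+=F\cong W_{n+1,k+1,s+1}$ by Lemma~\ref{Lem:rigid}, and deleting the universal vertex $w$ gives $G\cong W_{n,k-1,s}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:cycle}, \ref{Thm:path} and \ref{Thm:matching}]
We first check that the proposed extremal graphs belong to their classes. The graph $W_{n,k,s}$ has $s$ universal vertices, so it is $s$-connected. Deleting $X$ from one of its cycles leaves at most $s$ pieces, each lying in $Y$ or being a single vertex of $Z$. So a cycle has at most $s+|Y|+(s-1)=k-1$ vertices. A path leaves at most $s+1$ pieces and has at most $k$ vertices; hence $W_{n,k-1,s}$ is $P_k$-free. A matching of $W_{n,2k+1,s}$ has at most $s$ edges meeting $X$ and at most $k-s$ edges inside $Y$; hence this graph is $M_{k+1}$-free.

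By \eqref{eq:strict}, a maximizer $G$ cannot satisfy $G\prec W$ for a graph $W$ of its own class. So Theorems~\ref{Thm:cycle} and~\ref{Thm:path} follow from parts (i) and (ii) of Theorem~\ref{Thm:main}. An $M_{k+1}$-free graph is $P_{2k+2}$-free, so part (ii), with $2k+2$ in place of $k$, also gives Theorem~\ref{Thm:matching} for $n\ge2k+2$. If $n=2k+1$, then $K_n$ is $M_{k+1}$-free, and by (II) it is the only maximizer.
\end{proof}

\section{Concluding remarks}\label{S5}
\begin{enumerate}
\item Kopylov \cite{K77} passed from cycles to paths by adding a universal vertex. It is pointed out in \cite{ALNS} that this does not derive Theorem~\ref{Thm:path} from Theorem~\ref{Thm:cycle}, because joining a vertex to two graphs can reverse the order of their spectral radii. The obstacle does not arise here, since we delete the new vertex before the parameter is ever evaluated.
\item We used (I) only for adjacent $u$ and $v$. Moreover, every tower with $s\ge2$ is $2$-connected. So Theorem~\ref{Thm:cycle} remains true for a parameter defined only on $2$-connected graphs, provided that it satisfies (II), and satisfies (I) for those operations along edges that preserve $2$-connectedness.
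\end{enumerate}

\end{document}
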